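\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}

\title{Noetherian structure algebras of arbitrary set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,r)$ be a finite set-theoretic solution of the Yang--Baxter equation, possibly degenerate and non-bijective, with structure monoid $M=M(X,r)$, and let $K$ be a field. We determine when the structure algebra $KM$ is right Noetherian, a problem posed by Colazzo, Jespers, Kubat and Van Antwerpen. This happens if and only if $M$ has no free submonoid of rank two and no finite dimensional right module $V=\sum_{x\in X}Vx$ contains a non-zero vector annihilated by $X$. It follows that the property is algorithmically decidable. It turns out to depend on the characteristic of $K$: it fails either in all characteristics or in a computable finite set of prime characteristics, and every finite set of primes occurs.
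\end{abstract}

\section{Introduction}

Let $X$ be a non-empty set. Following Drinfeld \cite{Dr}, a map $r\colon X\times X\rightarrow X\times X$ is said to give a set-theoretic solution $(X,r)$ of the Yang--Baxter equation (YBE) when
$$(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).$$
Put $r(x,y)=(\sigma_x(y),\gamma_y(x))$. One speaks of a left (right) non-degenerate solution if all $\sigma_x$ (all $\gamma_y$) are permutations. Every solution has a structure monoid
$$M=M(X,r)=\langle X\mid xy=\sigma_x(y)\gamma_y(x),\text{ for all }x,y\in X\rangle$$
and, over a field $K$, a quadratic structure algebra $KM$.

The interest of ring theorists in these algebras goes back to Gateva-Ivanova and Van den Bergh \cite{GIV}, who proved that $KM$ is a Noetherian PI-domain for finite involutive non-degenerate solutions (see also Etingof, Schedler and Soloviev \cite{ESS}). Jespers, Kubat and Van Antwerpen \cite{JKV} showed that it is still a Noetherian PI-algebra if involutive is weakened to bijective. Ced\'o, Jespers and Verwimp \cite{CJV} then took up the structure monoids of arbitrary solutions. They constructed a $1$-cocycle from $M$ to its left derived monoid and proved that, for finite $X$, it is bijective exactly for left non-degenerate solutions. So the main tool of the theory is lost when a solution is degenerate on both sides.

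In \cite{CJKV}, Colazzo, Jespers, Kubat and Van Antwerpen posed the problem of determining, for any solution, when $KM$ is left or right Noetherian. One may assume that $X$ is finite, as this is clearly necessary. Building on \cite{CJVV,CJKVV}, they solved the problem for left non-degenerate solutions. For these, $KM$ is always left Noetherian, and it is right Noetherian precisely when certain subsemigroups of $M$ are cancellative. They also showed that $KM$ is right Noetherian if all the maps $\gamma_y$ coincide. Arbitrary solutions form a much wider class. Already for idempotent $r$ one encounters free monoids, all finite monoids and the plactic monoids, up to homogenization; see Lebed \cite{L1,L2} and Dehornoy and Guiraud \cite{DG}.

In this paper we solve the problem with no assumption on $r$. We prove (Theorem~\ref{main}) that, for a finite solution, $KM$ is right Noetherian if and only if $M$ has no free submonoid of rank two and every finite dimensional right $KM$-module $V$ satisfies
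\begin{equation}\label{criterion}
\sum_{x\in X}Vx=V\quad\Longrightarrow\quad \{v\in V\mid vx=0\text{ for all }x\in X\}=0 .
\end{equation}
The first condition can be read off from an explicit finite graph. For the left Noetherian property one reverses the implication. From this we obtain an algorithm which takes the table of $r$ and determines all fields $K$ for which $KM$ is right Noetherian (Theorem~\ref{algorithm}). In contrast with the results quoted above, the answer may depend on the characteristic (Example~\ref{char}).

Gateva-Ivanova, Jespers and Okni\'nski \cite[Theorem~3.1]{GJO} proved that a right Noetherian algebra of a homogeneous monoid of polynomial growth satisfies a polynomial identity. Our main difficulty is to produce such an identity from (\ref{criterion}), before any chain condition is known. In Section~2 we study the words on which the positive braid monoid acts invertibly. In Section~3 Ramsey's theorem takes the place of the $1$-cocycle: it shows that the letters of any word can be collected into a bounded number of blocks. In Section~4 we let the lengths of these blocks tend to infinity. This gives modules that lead to the polynomial identity. In Section~5 we show that (\ref{criterion}) characterizes the right Noetherian algebras among all connected graded PI-algebras finitely generated in degree one. The main results are proved in Section~6.

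\section{Solution associated with the free monoid}

From now on $(X,r)$ is a finite solution of the YBE and $M=M(X,r)$. We first recall some standard facts; see \cite{KT} for braids and \cite{GIM,L1} for the extension of $r$ to words.

The positive braid monoid $B_n^+$ acts on the set $X^n$ of words of length $n$. Its generator $r_i$ applies $r$ in positions $i$ and $i+1$, and equality in $M$ is the equivalence relation generated by this action. For $u\in X^m$ and $v\in X^n$, the \emph{crossing}
$$r(u,v)=(\lambda_u(v),\rho_v(u))\in X^n\times X^m$$
is obtained by letting every strand of $v$ pass every strand of $u$ once. In this way each $(X^n,r)$ becomes a solution of the YBE. We have $\lambda_u(vv')=\lambda_u(v)\lambda_{\rho_v(u)}(v')$, a symmetric formula for $\rho$, and
\begin{equation}\label{natural}
r(\beta u,\beta'v)=(\beta'\lambda_u(v),\beta\rho_v(u)),\qquad \beta\in B_m^+,\ \beta'\in B_n^+.
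\end{equation}

The full twist $\tau_n=(r_1\cdots r_{n-1})^n$ is central in $B_n^+$ and left divisible by every $r_i$. We will use two decompositions of it into commuting factors. First, $\tau_{n+1}=\delta\tau_n$, where $\tau_n$ acts on the last $n$ letters and $\delta=r_1\cdots r_nr_n\cdots r_1$. Second, on $X^{kn}=(X^n)^k$, the map $\tau_{kn}$ is the product of the full twist $\tau_k$ of the solution $(X^n,r)$ and of the maps $\tau_n$ on the $k$ factors.

We say that $w\in X^n$ is \emph{recurrent} if it is a periodic point of $\tau_n$. Let $W_n$ be the set of these words, $W=\bigcup_n W_n$ and $q=|X|^2$. For idempotent solutions, $W$ is the set of normal words of \cite{DG,L1}.

\begin{lemma}\label{recurrent}
The following properties hold.
\begin{itemize}
\item[(i)] $W_n=\tau_n^m X^n$ for all $m\geq q$, and every $r_i$ permutes $W_n$. Two words of $W_n$ are equal in $M$ if and only if they lie in the same orbit of $B_n^+$.
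\item[(ii)] If $v$ is recurrent, then so are its factors and all words $\lambda_u(v)$ and $\rho_u(v)$.
\item[(iii)] If $w\in W_n$ and $x\in X$, then $\delta^q(xw)\in W_{n+1}$.
\item[(iv)] $W$ is a regular language.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Because $\tau_n$ is central and divisible by $r_i$, the set $\tau_n^qX^n$ is invariant under $r_i$ and contained in $r_i^qX^n$. On the latter set $r_i$ is injective. Hence all $r_i$, and so $\tau_n$, permute $\tau_n^qX^n$, and the first assertion follows. An idempotent power of $\tau_n$ is a retraction $X^n\rightarrow W_n$ commuting with the action. This gives the second assertion.

(ii) The full twist on the positions of a factor permutes the finite set $W_n$, so the factor is recurrent. The rest follows from (\ref{natural}).

(iii) Choose $m\geq q$ with $\tau_n^mw=w$. Then $\delta^q(xw)=\delta^q\tau_n^m(xw)\in\tau_{n+1}^qX^{n+1}$.

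(iv) With the same notation, if $xw=\delta^q(w')$ then $xw=\tau_n^m\delta^q(w')\in W_{n+1}$. Together with (i) and (ii), this shows that a word is recurrent if and only if all its non-empty suffixes belong to $E=\bigcup_n\delta^qX^{n+1}$. Now $\delta$ is computed by a finite transducer reading from left to right, followed by one reading from right to left. Such maps send regular languages to regular languages \cite{E}. Thus $E$ is regular, and so is $W$.
\end{proof}

In particular, inverses of braids may be applied to recurrent words. We call a pair $(u,v)$ of words of equal length \emph{frozen} if $r(u,v)=(u,v)$. The next lemma shows that crossings preserve frozen pairs and, in recurrent words, do not create them.

\begin{lemma}\label{reflect}
Let $u,v$ be words and $\beta\in B_{|v|}^+$. If $\beta$ fixes $v$, then it fixes $\lambda_u(v)$. The converse holds if $uv$ is recurrent. The symmetric statements hold for $\rho$.
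\end{lemma}

\begin{proof}
The first claim is clear from (\ref{natural}). If $\beta$ fixes $\lambda_u(v)$, then $r(u,\beta v)=r(u,v)$, and the crossing is injective on recurrent words.
\end{proof}

Let $w\in X^n$. Every rearrangement of the strands $1,\dots,n$ is realized by a unique positive braid in which any two strands cross at most once. For a set $S$ of strands and $i\notin S$, let $w(S,i)$ be the letter on strand $i$ after a rearrangement that places exactly the strands of $S$ to its left. This is well defined, since every such braid consists of the shortest one followed by crossings not involving strand $i$. For $i<j$ outside $S$ we have
\begin{equation}\label{square}
r\big(w(S,i),\,w(S\cup\{i\},j)\big)=\big(w(S,j),\,w(S\cup\{j\},i)\big).
\end{equation}

The \emph{subword} $w_I$ on a set $I$ of positions is obtained by bringing these strands to the front, in their original order, and reading the first $|I|$ letters. Subwords of recurrent words are recurrent. For $J\subseteq I$, the word $w_J$ is the corresponding subword of $w_I$. The subword of $uu'vv'$ on the positions of $u$ and $v$ is $u\lambda_{u'}(v)$. Finally,
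\begin{equation}\label{swap}
r_kw=w\ \text{ and }\ k,k+1\notin I\quad\Longrightarrow\quad w_{I\cup\{k+1\}}=w_{I\cup\{k\}},
\end{equation}
because the braid that produces $w_{I\cup\{k+1\}}$ can be started with $r_k$.

\section{The graph of frozen pairs}

A solution need not have frozen pairs of letters. However, every long recurrent word yields a frozen pair of words of length $N=|X|!$.

\begin{lemma}\label{ramsey}
There exists $n_0$ such that every recurrent word $w$ of length at least $n_0$ has a subword $uv$ with $u,v\in X^N$ and $(u,v)$ frozen.
\end{lemma}

\begin{proof}
Colour each set $T$ of at most $3N+1$ positions by the tuple $(w(T\setminus\{i\},i))_{i\in T}$. By Ramsey's theorem, if $w$ is long enough, there is a set $H$ of $3N+1$ positions with the following property: for $S\cup\{i\}\subseteq H$, the letter $w(S,i)=x_{a,b}$ depends only on the numbers $a$ and $b$ of elements of $S$ smaller and larger than $i$. Equation (\ref{square}) becomes
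$$r(x_{a,b+c},\,x_{a+c+1,b})=(x_{a+c,b},\,x_{a,b+c+1}),\qquad a+b+c\leq 3N-1.$$
Fix $s\leq 3N-1$ and let $a+c=s$ with $a\geq1$. Using this equation once with $b=0$ and once with $a=0$, we get
$$\gamma_{x_{s+1,0}}(x_{a,c})=x_{a,c+1}\quad\text{and}\quad \sigma_{x_{0,s}}(x_{a,c+1})=x_{a-1,c+1}.$$
Therefore $x_{s-b,b}=\theta^b(x_{s,0})$ for $0\leq b\leq s$, where $\theta=\sigma_{x_{0,s}}\gamma_{x_{s+1,0}}$. Every map $\theta\colon X\rightarrow X$ satisfies $\theta^{2N}=\theta^N$. Hence
\begin{equation}\label{periodic}
x_{a,2N}=x_{a+N,N},\qquad 0\leq a<N.
\end{equation}
Let $uvz$, with $u,v,z\in X^N$, be the subword on the first $3N$ positions of $H$. Then $\rho_z(uv)=u'v'$, where $u'=x_{0,N}\cdots x_{N-1,N}$ and $v'=x_{N,N}\cdots x_{2N-1,N}$. Moreover,
$$r(u',v')=(x_{0,N}\cdots x_{N-1,N},\ x_{0,2N}\cdots x_{N-1,2N}).$$
By (\ref{periodic}) the pair $(u',v')$ is frozen. By Lemma~\ref{reflect}, so is $(u,v)$.
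\end{proof}

\begin{definition}
Let $\Gamma=\Gamma(X,r)$ be the directed graph with vertex set $W_N$ that has an edge $u\rightarrow v$ whenever $(u,v)$ is frozen. A \emph{block} is a word $y_1\cdots y_k$, with $k\geq2$, such that $y_1\rightarrow\cdots\rightarrow y_k$ is a path in $\Gamma$. The words $y_i$ are its \emph{syllables}.
\end{definition}

Paths may repeat vertices. By Lemmas~\ref{recurrent} and~\ref{reflect}, a crossing of two words sends the blocks inside each of them to blocks. In a recurrent word the same is true for the inverse of a crossing.

Suppose that a recurrent word has a factor $BvB'$, where $B$ and $B'$ are blocks. We say that these two blocks are \emph{parallel} if $B\lambda_v(B')$ is a block. This means that $(y,\lambda_v(y'))$ is frozen, where $y$ is the last syllable of $B$ and $y'$ is the first syllable of $B'$.

Parallel blocks can be \emph{merged} in two ways. One can move $B'$ to the left across $v$. One can also move $B$ to the right by an inverse crossing, which gives a recurrent word $\bar v\bar BB'$ with $r(\bar v,\bar B)=(B,v)$. Here $\bar BB'$ is a block by Lemma~\ref{reflect}, since $\lambda_{\bar v}(\bar BB')=B\lambda_v(B')$.

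\begin{lemma}\label{parallel}
There exists $d$ such that, if a recurrent word $w$ is a product of at least $d$ blocks, then two of these blocks are parallel.
\end{lemma}

\begin{proof}
In this proof we work with the solution $(X^N,r)$, so that the syllables of $w=y_1y_2\cdots$ are the letters. The word $w$ is recurrent for this solution too, by Lemma~\ref{recurrent}(i). Let $d$ be the number given by Lemma~\ref{ramsey} for $(X^N,r)$, and apply that lemma to the subword on the last positions of the blocks. We get two sets $I$ and $J$ of such positions, of equal size and with $I$ preceding $J$, such that the two halves of $w_{I\cup J}$ form a frozen pair.

Let $i=\min I$ and $j=\min J$. Write the subword on $\{i-1\}\cup I\cup J$ as $yuv$, according to these three sets. Since $\lambda_y(uv)=w_{I\cup J}$, the pair $(u,v)$ is frozen by Lemma~\ref{reflect}. Thus
$$w_{\{i-1\}\cup J}=y\lambda_u(v)=yu=w_{\{i-1\}\cup I},$$
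and in particular $w_{\{i-1,j\}}=w_{\{i-1,i\}}$. The latter is a frozen pair, because $i-1$ and $i$ lie in the same block.

Let $j'$ be the first position of the block containing $j$, and write $w=w'y_iw''y_{j'}\cdots$. By (\ref{swap}),
$$w_{\{i-1,j\}}=w_{\{i,j'\}}=\lambda_{w'}\big(y_i\lambda_{w''}(y_{j'})\big).$$
Lemma~\ref{reflect} now shows that $(y_i,\lambda_{w''}(y_{j'}))$ is frozen, as desired.
\end{proof}

We say that $\Gamma$ is \emph{thin} if each strongly connected component is a single cycle or a vertex without a loop. This is the condition in Ufnarovskij's growth criterion for monomial algebras \cite{U}.

\begin{lemma}\label{free}
If $\Gamma$ is not thin, then $M$ contains a free submonoid of rank two.
\end{lemma}

\begin{proof}
There are two different closed paths of the same length that start at the same vertex. Let $a\neq b$ be the words they spell, omitting the final vertex. Every product of copies of $a$ and $b$ spells a path, and so it is recurrent by the second decomposition of the full twist. Suppose that two such products $w,w'$ are equal in $M$. By Lemma~\ref{recurrent}, $w'=\beta w$ for a positive braid $\beta$. Since $ww$ and $w'w$ spell paths, the pairs $(w,w)$ and $(w',w)$ are frozen. By (\ref{natural}),
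$$(w',w)=r(\beta w,w)=(w,\beta w).$$
Hence $w=w'$ as words, and the result follows.
\end{proof}

\section{Patterns and polynomial identities}

Throughout this section $\Gamma$ is assumed to be thin, and $R=KM$ is graded by length. A crossing of two long blocks is hard to control. We will only ever move a fixed word across a long block, and this is a finite state process.

Let $r^-$ be a power of $r$ that is inverse to $r$ on $W_2$. A \emph{sweep} carries one letter across a word in one of three ways: to the right using $r$, to the left using $r$, or to the right using $r^-$. For each kind of sweep, a word $u$ defines a map $X\rightarrow X$ that sends the incoming letter to the outgoing one. Consider these three maps, the map $\lambda_u\colon X^N\rightarrow X^N$, and the class of $u$ in the syntactic monoid of $W$. Together they define a homomorphism $h$ from the free monoid on $X$ to a finite monoid. Choose $e\geq2$ such that $h(u)^e$ is idempotent for every $u$, and let $\ell$ be a common multiple of the lengths of the cycles of $\Gamma$.

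A \emph{period} is a block of $e\ell$ syllables whose square is also a block. Because $\Gamma$ is thin, a period $p$ runs along one cycle and is an $e$-th power. Hence
\begin{equation}\label{idem}
h(p^k)=h(p)\quad\text{for all }k\geq1 .
\end{equation}

\begin{definition}
A \emph{pattern} is an expression $\varphi=v_0B_1v_1\cdots B_tv_t$ in variables $k=(k_1,\dots,k_s)$ with the following properties. The $v_i$ are fixed words. Each $B_i$ is a product of fixed syllables and of $s_i\geq1$ powers $p^{k_j}$ of periods. Every variable occurs once, and they occur in the order $k_1,\dots,k_s$. For all positive integer values of the variables, each $B_i(k)$ is a block and $\varphi(k)$ is recurrent.

The $B_i$ are the \emph{variable blocks} of $\varphi$. The \emph{type} of $\varphi$ is $\alpha=(s_1,\dots,s_t)$ and its \emph{level} is $(t,s)$. We say that $\varphi$ is \emph{redundant} if two of its variable blocks are parallel, or if two of the powers $p^{k_j}$ in one variable block run along the same cycle of $\Gamma$.
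\end{definition}

Levels are well ordered lexicographically. The patterns of empty type are the recurrent words. A block contained in one of the $v_i$ will be called \emph{constant}. By (\ref{idem}), whether two blocks of a pattern are parallel does not depend on $k$.

Consider the functions $\mathbb{Z}_{>0}^s\rightarrow R$ modulo those that vanish whenever all $k_j$ are sufficiently large. The classes will be called \emph{germs}. The algebra $R$ acts on germs by left multiplication. The group $\mathbb{Z}^s$, and so the Noetherian commutative algebra $C_s=K[\mathbb{Z}^s]$, acts by shifting the variables. These actions commute.

Every pattern defines a germ. Two patterns of the same type are \emph{equivalent} if their germs differ by a shift. Let $V_\alpha$ be the $C_s$-module generated by the germs of the patterns of type $\alpha$. Note that $V_\emptyset=R$.

\begin{lemma}\label{moves}
Let $\varphi$ be a pattern of type $\alpha$.
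\begin{itemize}
\item[(i)] $\varphi$ is equivalent to a pattern of the form $B_1\cdots B_tv$.
\item[(ii)] If two blocks of $\varphi$ are parallel and at least one of them is constant, then they can be merged so as to give an equivalent pattern.
\item[(iii)] For $x\in X$, the germ $x\varphi$ is a shift of a pattern of type $\alpha$. Hence $V_\alpha$ is an $(R,C_s)$-bimodule.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be a period. By (\ref{idem}), a sweep to the right turns $xp^{k+1}$ into $u(p')^kx'$, where $x'\in X$, $|u|=|p'|=|p|$, and $u,p',x'$ do not depend on $k$. Assume that the sweep uses $r$, or that it takes place in a recurrent word. Then it sends blocks to blocks, so $p'$ is a period. Sweeps to the left behave symmetrically. Thus, after a shift of the variables, a sweep across variable blocks gives variable blocks with the same variables, and the outgoing letter is independent of the variables.

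It remains to note that each operation in the statement needs only a fixed number of sweeps. For (i), move the words $v_i$ to the right end. For (ii), use the way of merging that moves a constant block. For (iii), apply $\delta^q$ to $x\varphi$. This takes $2q$ sweeps, and the result is recurrent by Lemma~\ref{recurrent}(iii).
\end{proof}

Let $D_\alpha$ be the subbimodule of $V_\alpha$ generated by the redundant patterns of type $\alpha$. In particular, $D_\emptyset=0$.

A \emph{specialization} of a pattern $\psi$ is obtained by assigning positive integers to some of its variables, possibly none, and renumbering the others. A block that loses all its variables becomes constant. The type of the specialization depends only on the type of $\psi$ and on the set of assigned variables. If this set is non-empty, then the level drops. Denote by $\Sp(\psi)$ the set of all specializations of $\psi$. For a finite set $F$ of patterns, put
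$$[F]_\alpha=D_\alpha+\sum_\varphi C_s\varphi\subseteq V_\alpha,$$
where $\varphi$ runs over the specializations of type $\alpha$ of the members of $F$.

\begin{lemma}\label{finite}
Let $t,m\geq0$. There is a finite set $F$ of patterns, each with at most $t$ variable blocks, with the following property. If a pattern $\varphi$ of type $\alpha$ consists of at most $t$ disjoint blocks, among which are all its variable blocks, and at most $m$ further letters, then $\varphi\in[F]_\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is not redundant. Cut each of the given blocks into maximal intervals that lie in one strongly connected component of $\Gamma$. There are at most $|W_N|$ intervals in each block, and each contains at most one variable. An interval containing $k_j$ can be written as $p^{k_j+n}u$, with $p$ a period, $n\geq0$ and $|u|<|p|$. Any other interval is shorter than a period or has the form $p^nu$, with $n\geq1$ and $|u|<|p|$.

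Replace all these exponents by new variables. By (\ref{idem}) all values of the resulting expression are recurrent, so it is a pattern $\psi$. There are only finitely many possibilities for $\psi$, and $\varphi$ is equivalent to a specialization of $\psi$.
\end{proof}

\begin{proposition}\label{span}
There is a finite set $F$ of patterns such that $V_\alpha=[F]_\alpha$ for all types $\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{moves}(i) it is enough to consider a pattern $B_1\cdots B_tv$. Applying Lemma~\ref{ramsey} repeatedly, we may replace $v$ by a product of constant blocks followed by fewer than $n_0$ letters. As long as there are at least $d$ blocks in total, two of them are parallel by Lemma~\ref{parallel}. If both are variable, then the pattern lies in $D_\alpha$. Otherwise we merge them by Lemma~\ref{moves}(ii), which reduces the number of blocks by one. Hence the set $F$ given by Lemma~\ref{finite} for $d$ blocks and $n_0$ further letters has the required property.
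\end{proof}

Taking $\alpha=\emptyset$ we see that $R$ has polynomial growth. So, by Lemma~\ref{free}, the graph of any finite solution is thin if and only if $M$ has no free submonoid of rank two.

We say that a subset of the disjoint union of all $V_\alpha$ is \emph{below} the level $c$ if it is contained in the union of the $[F]_\alpha$, for some finite set $F$ of patterns of levels smaller than $c$. The set $F$ may be empty.

\begin{lemma}\label{below}
Let $g\in R$ and let $c$ be a level.
\begin{itemize}
\item[(i)] If a set $Y$ is below $c$, then so is $gY$.
\item[(ii)] If $\psi$ is a pattern of type $\alpha$ and level $c$ such that $g\psi\in D_\alpha$, then $g\Sp(\psi)$ is below $c$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that
\begin{equation}\label{relation}
g\psi=\sum_{j=1}^n g_j\zeta_j\psi_j,
\end{equation}
where $g_j\in R$, the $\zeta_j$ are shifts and the $\psi_j$ are patterns of the same type as $\psi$. Choose $m$ such that, whenever all variables exceed $m$, the shifted arguments are positive and (\ref{relation}) holds as an equality in $R$. If $\varphi\in\Sp(\psi)$ assigns only values larger than $m$, then $g\varphi$ is a sum of shifts of elements of the sets $g_j\Sp(\psi_j)$, all of the type of $\varphi$. Every other $\varphi\in\Sp(\psi)$ is a specialization of one of the finitely many patterns obtained from $\psi$ by giving one variable a value at most $m$. These patterns have fewer variables and smaller level than $\psi$.

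(i) Since the $D_\alpha$ are left $R$-modules, it is enough to treat $Y=\Sp(\psi)$ with $\psi$ of level smaller than $c$. By Lemma~\ref{moves}(iii), there is a relation (\ref{relation}) with all $g_j\in K$. The claim follows from the observation, by induction on the number of variables.

(ii) Now there is a relation (\ref{relation}) with all $\psi_j$ redundant. By the observation and (i), it is enough to prove that $\Sp(\psi)$ is below $c$ for every redundant pattern $\psi=v_0B_1v_1\cdots B_tv_t$ of level $c$.

Suppose first that two powers in one variable block run along the same cycle. The path between them stays in this cycle. So we may take their exponents to be $k_j$ and $k_{j+1}$, and $\psi$ depends on these two variables only through their sum. A specialization that retains both variables is redundant. Any other specialization is equivalent to a specialization of the pattern obtained by putting $k_{j+1}=1$, whose level is smaller than $c$.

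Suppose next that $B_i$ and $B_j$ are parallel. A specialization in which both remain variable is redundant. In any other specialization they can be merged by Lemma~\ref{moves}(ii). This gives an equivalent pattern consisting of $t-1$ blocks and $|v_0|+\dots+|v_t|$ further letters. By Lemma~\ref{finite}, the set of these patterns is below $c$.
\end{proof}

\begin{theorem}\label{PI}
Let $(X,r)$ be a finite solution of the YBE such that $\Gamma$ is thin, and let $R=KM$. Assume that every graded ideal $Q$ of $R$ for which $R/Q$ is a PI-algebra is finitely generated as a right ideal. Then $R$ is a PI-algebra.
\end{theorem}

\begin{proof}
Let $\mathcal{Q}$ be the set of these ideals, including $R$. It is closed under products, since $(Q\cap Q')^2\subseteq QQ'$. Call a finite set $F$ of patterns \emph{sufficient} if there is $Q\in\mathcal{Q}$ with
$$QV_\alpha\subseteq[F]_\alpha\quad\text{for all types }\alpha .$$
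Sufficient sets exist by Proposition~\ref{span}. If the empty set is sufficient, then $Q=QV_\emptyset\subseteq D_\emptyset=0$ and we are done. As the levels are well ordered, it is enough to prove the following: if $F\neq\emptyset$ is sufficient and $c$ is the largest level in $F$, then there is a sufficient set all of whose levels are smaller than $c$.

Let $Q\in\mathcal{Q}$ correspond to $F$, and let $\alpha$ be one of the finitely many types of level $c=(t,s)$. A specialization of type $\alpha$ of a member of $F$ is itself a member of $F$. Hence $[F]_\alpha/D_\alpha$ is a finitely generated $C_s$-module, and so is its submodule
$$U_\alpha=(QV_\alpha+D_\alpha)/D_\alpha .$$
Thus $U=\bigoplus_\alpha U_\alpha$ is an $(R,C_s)$-bimodule and $\End_{C_s}(U)$ is a PI-algebra. Let $Q_1$ be the kernel of the homomorphism $R\rightarrow\End_{C_s}(U)[z]$ that sends a homogeneous element of degree $n$ to its action on $U$ multiplied by $z^n$. Then $Q_1\in\mathcal{Q}$, and $Q_2=Q_1Q\in\mathcal{Q}$ satisfies $Q_2V_\alpha\subseteq D_\alpha$ for all types $\alpha$ of level $c$.

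By assumption, $Q_2=g_1R+\dots+g_nR$ for some $g_i\in Q_2$. By Lemma~\ref{below}, each set $g_i\Sp(\psi)$, with $\psi\in F$, is below $c$. So there is a finite set $F'$ of patterns of levels smaller than $c$ such that
$$Q_2QV_\beta=\sum_i g_iQV_\beta\subseteq\sum_i g_i[F]_\beta\subseteq[F']_\beta$$
for all types $\beta$. Since $Q_2Q\in\mathcal{Q}$, the set $F'$ is sufficient, and the result follows.
\end{proof}

\section{Graded PI-algebras}

This section does not use the YBE. By a graded algebra we mean an algebra $R=K\oplus R_1\oplus R_2\oplus\cdots$ generated by the finite dimensional space $R_1$. We put $R_+=\bigoplus_{n>0}R_n$, and we will use the following well-known facts.
\begin{itemize}
\item[(F1)] $R$ is right Noetherian if and only if its graded right ideals are finitely generated. A graded right ideal $I$ is finitely generated if and only if $\dim_K I/IR_+<\infty$.
\item[(F2)] If $R$ is right Noetherian, then all $\Tor_i^R(K,K)$ are finite dimensional. Hence $R$ is finitely presented, and the minimal graded free resolution of the left module $K$ has finitely generated terms.
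\item[(F3)] If $c\in R_+$ is homogeneous and central and $R/(c)$ is right Noetherian, then so is $R$ \cite[Lemma~8.2]{ATV}.
\item[(F4)] Every non-zero ideal of a prime PI-algebra contains a non-zero central element \cite{Ro}. So if $R\neq K$ is prime and PI, then $R_+$ contains a non-zero homogeneous central element.
\end{itemize}
Recall also that primeness of a graded ideal can be tested on graded ideals.

\begin{definition}
An \emph{obstruction} for $R$ is a finite dimensional right $R$-module $V$, not assumed graded, such that $VR_1=V$ and $vR_1=0$ for some non-zero $v\in V$.
\end{definition}

Thus the obstructions for $KM$ are the modules that violate (\ref{criterion}). An obstruction for a graded quotient of $R$ is also one for $R$.

\begin{theorem}\label{graded}
A right Noetherian graded algebra has no obstruction. Conversely, a graded PI-algebra without obstructions is right Noetherian.
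\end{theorem}

\begin{proof}
For a finite dimensional right $R$-module $V$, let $V[z]$ be the graded module with $(vz^n)a=(va)z^{n+1}$ for $a\in R_1$. If $VR_1=V$, then $V[z]$ is generated by $V$. If moreover $vR_1=0$ with $v\neq0$, then the elements $vz^n$ span a submodule that is not finitely generated. This proves the first statement.

Let now $R$ be a graded PI-algebra that is not right Noetherian. We shall construct an obstruction. By (F2), a graded ideal with right Noetherian quotient is finitely generated as an ideal. So, by Zorn's lemma, we may assume that $R/I$ is right Noetherian for every non-zero graded ideal $I$. Put
$$L=\{a\in R\mid aR_+=0\}\subseteq R_+ .$$
By (F3) and (F4), $R$ is not prime. Take non-zero graded ideals $I,I'$ with $II'=0$. If $IR_+\neq0$, then $R/IR_+$ is right Noetherian, so $I$ is a finitely generated right $R/I'$-module by (F1). Then $I$ and $R/I$ are Noetherian right modules, a contradiction. Hence $L\neq0$.

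Every non-zero graded left ideal $J\subseteq L$ is an ideal, so $R/J$ is right Noetherian. It follows that
\begin{equation}\label{just}
\dim_K J=\infty\quad\text{and}\quad\dim_K L/J<\infty .
\end{equation}
Because $L^2=0$ and $R/L$ is right Noetherian, we can choose such a $J$ whose left annihilator $P$ is maximal. Then $P$ is a graded prime ideal. Also $P\neq R_+$, for otherwise $J$ would contain a one-dimensional graded left ideal. By (F4), there is a homogeneous $c\in R_+$ with non-zero central image in $R/P$.

Left multiplication by $c$ is an endomorphism of the left module $J$, and it is injective by the maximality of $P$. By (\ref{just}), applied to $cJ$, the space $J/cJ$ is finite dimensional. Hence $J$ is a free $K[c]$-module of finite positive rank. So $T=J/(c-1)J$ is a non-zero finite dimensional left module over $S=R/J$ on which $c$ acts as the identity. Let $T^*$ be the dual right module.

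We claim that $\Tor_2^S(T^*,K)=0$. Since $T^*S_1=T^*$, the module $T^*[z]$ is finitely generated over the right Noetherian algebra $S$. Thus $\Tor^S_2(T^*[z],K)$ is finite dimensional. Compute this space from the resolution of $K$ in (F2). For large $n$, its component of degree $n$ is $\Tor_2^S(T^*,K)$, and the claim follows.

Finally, consider the right $R$-module
$$V=T^*\otimes_R R_+ .$$
It is spanned by $T^*\otimes R_1$, so it is finite dimensional. For $f\in T^*$ and $a\in R_1$ we have $f\otimes a=fc\otimes a=(f\otimes c)a$. Hence $VR_1=V$. As $JR_+=0$, we have an exact sequence of left $S$-modules
$$0\rightarrow J\rightarrow R_+\rightarrow S_+\rightarrow0,$$
and $\Tor_1^S(T^*,S_+)=\Tor_2^S(T^*,K)=0$. Therefore $T^*\otimes_SJ$ embeds in $V$. This subspace is annihilated by $R_1$. It is non-zero, since it maps onto $T^*\otimes_ST$, which maps onto $K$ by evaluation. So $V$ is an obstruction.
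\end{proof}

\section{Noetherian structure algebras}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $(X,r)$ be a finite set-theoretic solution of the YBE, $M=M(X,r)$ and $K$ a field. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $KM$ is right Noetherian.
\item[(ii)] $M$ has no free submonoid of rank two, and every graded quotient algebra of $KM$ of linear growth is right Noetherian.
\item[(iii)] $M$ has no free submonoid of rank two, and every finite dimensional right $KM$-module satisfies (\ref{criterion}).
\item[(iv)] The graph $\Gamma(X,r)$ is thin, and every finite dimensional right $KM$-module satisfies (\ref{criterion}).
\end{itemize}
In this case $KM$ is a PI-algebra.
\end{theorem}

\begin{proof}
Put $R=KM$. By Stephenson and Zhang \cite{SZ}, a right Noetherian graded algebra does not have exponential growth. So (i) implies (ii).

Suppose that $V$ is an obstruction for $R$. It is then an obstruction for the image of $R$ in $\End_K(V)^{op}[z]$, where $x\in X$ is sent to its action multiplied by $z$. This image is a graded quotient of linear growth. Hence (ii) implies (iii), by Theorem~\ref{graded}. Lemma~\ref{free} shows that (iii) implies (iv).

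Assume (iv). Let $Q$ be a proper graded ideal such that $R/Q$ is a PI-algebra. Since $Q^2\subseteq QR_+$, also $R/QR_+$ is a PI-algebra. It has no obstruction, so it is right Noetherian by Theorem~\ref{graded}. Therefore $Q/QR_+$ is finite dimensional, and $Q$ is a finitely generated right ideal. By Theorem~\ref{PI}, $R$ is a PI-algebra. A second application of Theorem~\ref{graded} gives (i).
\end{proof}

The opposite monoid of $M$ is the structure monoid of the solution $(x,y)\mapsto(\gamma_x(y),\sigma_y(x))$. Passing to dual spaces interchanges the two sides of (\ref{criterion}). Hence we have the following consequence.

\begin{corollary}
Let $(X,r)$ be a finite solution of the YBE. Then $KM$ is left Noetherian if and only if $M$ has no free submonoid of rank two and the converse of (\ref{criterion}) holds for all finite dimensional right $KM$-modules.
\end{corollary}

By Theorem~\ref{main}, a failure of the Noetherian property always has a finite witness. This makes the property decidable.

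\begin{theorem}\label{algorithm}
Let $(X,r)$ be a finite set-theoretic solution of the YBE. Whether $KM$ is right Noetherian depends only on the characteristic of $K$. The set $\Pi(X,r)$ of characteristics in which it is not right Noetherian either consists of all characteristics or is a finite set of primes. There is an algorithm that computes $\Pi(X,r)$ from the table of $r$.
\end{theorem}

\begin{proof}
An obstruction of a given dimension is a solution of a finite system of polynomial equations and inequations with integer coefficients. If there is one over $K$ then, by the Nullstellensatz, there is one over a finite extension of the prime field. Restriction of scalars gives an obstruction over the prime field. Conversely, obstructions survive extension of scalars. So the first statement follows from Theorem~\ref{main}.

If $\mathbb{Q}M$ is not right Noetherian, take a strictly increasing chain of graded right ideals $I_j$. In each degree, $I_j\cap\mathbb{Z}M$ is a direct summand of $\mathbb{Z}M$ as an abelian group. So its image in $\mathbb{F}_pM$ is a right ideal with the same Hilbert series as $I_j$. Thus $0\in\Pi(X,r)$ implies that $p\in\Pi(X,r)$ for every prime $p$.

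Let now $K$ be a prime field and $R=KM$. The letters $G,G_1,G_2$ will denote finite sets of homogeneous elements of $R_+$, and $(G)$ is the ideal generated by $G$. We define inductively that $G$ is \emph{certified} in each of the following cases.
\begin{itemize}
\item[(C1)] $X\subseteq(G)$.
\item[(C2)] There is a homogeneous $c\in R_+$ such that $xc-cx\in(G)$ for all $x\in X$, and $G\cup\{c\}$ is certified.
\item[(C3)] There are $G_1,G_2$ such that $G_1G_2\subseteq(G)$ and, for $i=1,2$, we have $XG_i\subseteq G_iR+(G)$ and $G\cup G_i$ is certified.
\end{itemize}
If $G$ is certified, then $R/(G)$ is right Noetherian. For (C2) this is (F3). In (C3), the images of $G_1R$ and $G_2R$ in $R/(G)$ are ideals with zero product. Both have right Noetherian quotient, and the first is a finitely generated right module over $R/(G\cup G_2)$.

Conversely, suppose that $R$ is right Noetherian, and hence PI. Then every $G$ is certified, by Noetherian induction on $(G)$. Indeed, if $R/(G)=K$ use (C1), if $R/(G)\neq K$ is prime use (F4) and (C2), and otherwise use (C3).

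So $R$ is right Noetherian if and only if the empty set is certified. A certificate for this is a finite list of equalities between explicit elements of $KM$. Each of them can be checked, as the relations of $M$ preserve length. Furthermore, a certificate over $\mathbb{Q}$ reduces to one over $\mathbb{F}_p$ for every prime $p$ that divides none of its denominators. This proves the second statement.

The algorithm is as follows. Construct the finite graph $\Gamma$. If it is not thin, then $\Pi(X,r)$ consists of all characteristics. If it is thin and $K$ is a prime field, search simultaneously for a certificate and for an obstruction over $K$. By Theorem~\ref{main} exactly one of them exists, so the search terminates. Do this first for $K=\mathbb{Q}$. If an obstruction is found, then $\Pi(X,r)$ consists of all characteristics. If a certificate is found, repeat the search over $\mathbb{F}_p$ for the finitely many primes $p$ dividing its denominators.
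\end{proof}

The next example shows that every finite set of primes is of the form $\Pi(X,r)$. In particular, no criterion for arbitrary solutions can be independent of the field.

\begin{example}\label{char}
For every positive integer $m$ there is an idempotent solution $(X,r)$, with $|X|=(m+1)^2+1$, such that $KM(X,r)$ is right Noetherian if and only if $m\neq0$ in $K$.
\end{example}

\begin{proof}
Let $I=\{1,\dots,m+1\}$. Let $S=(I\times I)\cup\{\theta\}$ be the Rees matrix semigroup with zero $\theta$ in which $(i,j)(k,l)$ equals $(i,l)$ if $j\neq k$, and $\theta$ if $j=k$. On the set $X=S$ define
$$r(a,b)=\begin{cases}((i,1),(2,l))&\text{if }ab=(i,l),\\ (\theta,\theta)&\text{if }ab=\theta.\end{cases}$$
Both sides of the YBE send $(a,b,c)$ to $((i,1),(2,1),(2,l))$ if $abc=(i,l)$, and to $(\theta,\theta,\theta)$ if $abc=\theta$. In the same way, two words of the same positive length are equal in $M$ exactly when they have the same product in $S$. Hence
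$$KM\cong K\oplus zKS[z].$$
The algebra $KS$ is the direct product of $K\theta$ and of the space of $(m+1)\times(m+1)$ matrices with multiplication $a\cdot b=aPb$. Here $P$ has zeros on the diagonal and ones elsewhere, so $\det P=(-1)^mm$.

If $P$ is invertible, then $KS$ has an identity element $\varepsilon$. Then $KM$ is a finite module over its central subalgebra $K[\varepsilon z]$, and so it is Noetherian. If $P$ is singular, there is a non-zero $a\in KS$ with $a\cdot KS=0$. Then the elements $az^n$, with $n\geq1$, span a right ideal that is not finitely generated.
\end{proof}

\begin{remark}{\rm
Condition (\ref{criterion}) is needed not only for the Noetherian property but also for the polynomial identity. Lebed \cite{L2} constructs an idempotent solution on the columns over a finite ordered alphabet. Its structure monoid has polynomial growth and maps onto the plactic monoid. For two letters it therefore maps onto the bicyclic monoid, whose algebra is not a PI-algebra.}
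\end{remark}

The algorithm of Theorem~\ref{algorithm} is a terminating search, and the proof gives no estimate for its length. This leads to the following question.

\begin{question}
Let $(X,r)$ be a finite solution of the YBE such that $\Gamma(X,r)$ is thin and $KM(X,r)$ is not right Noetherian. Is the least dimension of an obstruction bounded by an elementary function of $|X|$?
\end{question}

\end{document}
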